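# A short proof of the classification of punctured-torus groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

Minsky proved that a marked punctured-torus group is determined up to conjugacy by its end invariants. We give a short proof, valid for all end invariants, which uses no model manifold and no geometric limits. Two groups with the same invariants are compared directly through the horoballs of their cusps. The main step is a degree count for straightened ideal tetrahedra, which shows that horoballs lying close together for one group also lie close together for the other.

## Contents

1. The ending lamination theorem
2. End invariants and horoballs
3. *A priori* bounds
4. Fans and their degree
5. The pivot estimate
6. Comparing horoballs
7. Proof of the main theorem

## 1. The ending lamination theorem

Thurston's ending lamination conjecture, now a theorem [5], [13], says that a hyperbolic 3-manifold with finitely generated fundamental group can be recovered from its topology and from invariants attached to its ends. Minsky [12] settled the case of punctured-torus groups, where arbitrarily short geodesics already have to be controlled. Our purpose is to give a simpler proof of his theorem.

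Let $S$ be an oriented once-punctured torus. Its fundamental group $\pi$ is free of rank two, and the commutator $K$ of a basis represents the puncture. A *marked punctured-torus group* is a discrete faithful representation $\rho:\pi\to\mathrm{PSL}_2(\mathbf C)$ with $\rho(K)$ parabolic. It has two end invariants $\nu_-,\nu_+$, each of which is a marked conformal structure on $S$, a rational slope or an irrational slope.

THEOREM A (Minsky). *Two marked punctured-torus groups with the same end invariants $(\nu_-,\nu_+)$ are conjugate in $\mathrm{PSL}_2(\mathbf C)$.*

Apart from elementary hyperbolic geometry and the Margulis lemma, we assume only the classical results listed in §2.1. Our constants may depend on the two groups, so any compact part of the manifolds can be ignored. This costs nothing in Theorem A, but we do not recover the uniform constants of the pivot and model theorems in [12].

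1.1. *Historical comments.* The proof in [12] assembles a model manifold from blocks and maps it to the hyperbolic manifold by a Lipschitz map. That map is shown to lift to a quasi-isometry by means of geometric limits, a covering theorem and a lemma on Dehn filling. The proofs for general surfaces by Brock–Canary–Minsky [5], [13], Bowditch [4], Rees [16] and Soma [18] also construct models. Soma [19] has another approach, through volumes and bounded cohomology.

From [12] we keep the plan of producing a quasi-isometry and applying Sullivan's theorem. Our Lemma 5.1 is a nonuniform version of part of Minsky's Pivot Theorem, and the use of degree one to prove it is also his. The trace argument in Lemma 3.2 is Bowditch's [3].

The relation between traces and horoballs goes back to Jørgensen [9], and the layered tetrahedra to Jørgensen and Floyd–Hatcher [7]. In many cases these tetrahedra are known to form a geometric triangulation [1], [8], [10]; we do not need this harder fact. Our brackets are Penner's lambda lengths [15], and extending a coarse map across horoballs is familiar from Schwartz [17]. The part that appears to be new is the direct comparison in Proposition 6.1.

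1.2. *Summary of the proof.* The case to keep in mind is that of two degenerate ends.

*Fans*: The continued fraction of an ending lamination gives a sequence of ideal triangulations of $S$. Their edges have bounded length outside the cusp (§3). Between consecutive triangulations lie chains of ideal tetrahedra, which we call fans. The tetrahedra may overlap or be inverted, but inspection of the cusp shows that they cover the end with degree $\pm1$ (§4).

*One fan*: The degree determines the shape of each fan, up to bounded error, from one coefficient of the continued fraction (§5). So corresponding fans of the two groups look alike.

*From fans to horoballs*: Join two nearby horoballs by a short path. Because the degree is nonzero, some sequence of adjacent fans along the path leads from one horoball to the other. The sequence has bounded length, so the horoballs are nearby for the second group too (§6). This matches the thick parts, and the matching extends along normal geodesics to all of $\mathbf H^3$ (§7).

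## 2. End invariants and horoballs

2.1. *Background.* Put $\Gamma=\rho(\pi)$ and $N=\mathbf H^3/\Gamma$. Let $\Omega$ be the domain of discontinuity and $CH$ the convex hull of the limit set. Nonperipheral simple closed curves on $S$ are indexed by slopes in $\mathbf Q\cup\{\infty\}$. An essential simple arc from the puncture to itself has the slope of the curve that it misses.

Facts (E1)–(E3) come from the work of Ahlfors, Maskit [11], Thurston [21] and Bonahon [2] that defines the invariants. A summary is in [13, §2].

**(E1)** $N$ is homeomorphic to $S\times\mathbf R$. Removing a horoball neighborhood of the *main cusp*, that of $K$, leaves a manifold with two ends $e_\pm$, one for each end of its boundary annulus. The labels are fixed by the orientations, and an orientation-reversing isometry respecting markings exchanges them. Each end is geometrically finite or degenerate.

**(E2)** The components of $\Omega/\Gamma$ correspond to the geometrically finite ends. The component at $e_s$ is either a punctured torus with marked conformal structure $\nu_s$, or the thrice-punctured sphere obtained by deleting a curve of slope $\nu_s$. The components of $\Omega$ are simply connected. Every parabolic is conjugate to a power of $K$ or of a rational end invariant. The closed $R$-neighborhood of the convex core becomes compact when open neighborhoods of the cusps and the degenerate ends are removed.

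**(E3)** A degenerate end $e_s$ has a neighborhood inside the convex core, and $\nu_s$ is irrational. A sequence of simple closed geodesics exits $e_s$ if and only if its slopes converge to $\nu_s$. Some such sequence has bounded lengths (take shortest curves on pleated surfaces exiting $e_s$). In particular two degenerate ends have different invariants.

**(E4)** (Epstein–Marden [6, §2.3].) For $z\in\Omega$, let $z_r$ be the point at distance $r$ from $CH$ on the ray joining the nearest-point retraction of $z$ to $z$. Then $(z,r)\mapsto z_r$ parametrizes $\mathbf H^3\setminus CH$. On $r\ge1$ it is bilipschitz for the path metric $e^{2r}ds_\Omega^2+dr^2$, where $ds_\Omega$ is the Poincaré metric.

**(E5)** A quasi-isometry of $\mathbf H^3$ extends to a quasiconformal or anti-quasiconformal homeomorphism of the sphere [14], [21]. A quasiconformal conjugacy between finitely generated Kleinian groups which is conformal on the domain of discontinuity is Möbius (Sullivan [20]).

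Throughout, *bounded*, *near*, $C$, $O(1)$ and $\asymp$ refer to constants that depend only on the groups and on any parameter $R$ under discussion.

2.2. *Horoballs.* Fix a Margulis constant $\varepsilon$, so that elements of $\Gamma$ moving a common point by at most $\varepsilon$ commute. In the upper half-space $\{(z,t)\}$, normalize $K$ to be $z\mapsto z+\varepsilon$. The distinct translates of $H=\{t\ge1\}$ are then disjoint.

A *vertex* is an element of $\pi/\langle K\rangle$, or equivalently an ideal vertex of the universal cover $\widetilde S$. A vertex $v$ determines a parabolic fixed point, also written $v$, and a translate $H(v)$ of $H$. The *depth* of a point in a set is its distance to the complement. By volume, only boundedly many horoballs $H(v)$ meet a ball of radius $R$.

For $u\neq v$ define the *bracket*
$$\langle u,v\rangle=\exp\tfrac12 d\bigl(H(u),H(v)\bigr)\ge1,$$
and put $\langle u,u\rangle=0$. If $h_u$ is the Euclidean diameter of $H(u)$, then
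$$\langle u,v\rangle=|u-v|/\sqrt{h_uh_v},\qquad \langle\infty,v\rangle=1/\sqrt{h_v},\tag{2.1}$$
the latter when $H(\infty)=H$. Let $m(u,v)$ be the point where the geodesic from $u$ to $v$ leaves $H(u)$.

LEMMA 2.1. *Let $u\ne v$.*

1. *If $\langle u,y\rangle,\langle v,y\rangle\le R$, then $H(y)$ is near $m(u,v)$.*
2. *A point within $R$ of both $H(u)$ and $H(v)$ is near $m(u,v)$.*

*Proof.* Take $H(u)=H$ and $v=0$, so that $m(u,v)=(0,1)$. In (1), if $y\ne u$, then (2.1) gives $R^{-2}\le h_y\le1$ and $|y|\le R$. In (2), the point has height at least $e^{-R}$ and lies in the Euclidean ball of diameter $e^R$ resting on $0$. □

2.3. *Cylinders.* Suppose two points lie at distance $r$ from a geodesic, and their coordinates along and around it differ by $\ell$ and $\theta$. Their distance $d$ satisfies
$$\sinh^2\tfrac d2=\cosh^2r\,\sinh^2\tfrac\ell2+\sinh^2r\,\sin^2\tfrac\theta2 .\tag{2.2}$$
So if $A$ has complex length $\lambda$ and $x$ is at distance $r$ from its axis,
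$$|\sinh\tfrac\lambda2|\sinh r\le\sinh\tfrac12 d(x,Ax)\le|\sinh\tfrac\lambda2|\cosh r.\tag{2.3}$$

## 3. *A priori* bounds

3.1. *Traces.* Lift $\rho$ to $\mathrm{SL}_2(\mathbf C)$. Since $\rho$ is irreducible, $\operatorname{tr}K=-2$. Let $x,y$ be the traces of the endpoints of a Farey edge. By the Fricke identities, the traces of the two slopes completing it to a Farey triangle are the roots of
$$Z^2-xyZ+x^2+y^2=0.\tag{3.1}$$
Thus a bound on two traces of a Farey triangle bounds the third.

LEMMA 3.1. *The arc of slope $\alpha$ has a lift joining $\infty$ to $A\infty$, where $A$ represents the curve $\alpha$, and $\langle\infty,A\infty\rangle=2|\operatorname{tr}A|/\varepsilon$. The displacement of $m(\infty,A\infty)$ under $A$ is bounded in terms of $|\operatorname{tr}A|$.*

*Proof.* Cut $S$ into a square, one of whose sides is the arc. This gives a basis with $K=ABA^{-1}B^{-1}$ and the required lift. Write
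$$A=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad K=-\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix}.$$
As $A^{-1}K$ is conjugate to $A^{-1}$, we have $\varepsilon c-(a+d)=a+d$. The horoball $AH$ has diameter $|c|^{-2}$, which gives the bracket. Finally, $A$ sends $(-d/c,1/|c|)$ to $(a/c,1/|c|)$, and $|a/c+d/c|=\varepsilon/2$. □

3.2. *Pivots.* Fix a degenerate end $e$ with invariant $\nu$. The *pivots* $\alpha_n$ are the continued-fraction convergents of $\nu$. As primitive integer vectors they satisfy
$$\alpha_{n+1}=\alpha_{n-1}+w_n\alpha_n,\qquad w_n\ge1 .$$
The Farey edges from $\alpha_n$ to $\alpha_{n-1}+k\alpha_n$, for $0\le k\le w_n$, cut off intervals containing $\nu$. These intervals shrink to $\nu$ as $n\to\infty$.

LEMMA 3.2. *The traces of $\alpha_n$ and $\alpha_{n-1}+\alpha_n$ are bounded.*

*Proof.* By (E3) there are slopes $\gamma_j\to\nu$ with $|\operatorname{tr}\gamma_j|\le L$, for some $L\ge2$. Call a slope *large* if its trace has modulus greater than $L$.

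We claim that if both endpoints of an edge are large, so are all slopes on one side of it. Let $x,y$ be their traces. One root $z$ of (3.1) satisfies $|z|\ge|xy|/2>\max(|x|,|y|)$. Across the edge with traces $x,z$, the next trace has modulus
$$|xz-y|\ge|xz|-|z|\ge|xz|/2.$$
The same holds across the edge with traces $y,z$, and the claim follows by induction.

For large $n$, the edges with $k=0,1$ separate $\gamma_1$ from some $\gamma_j$, so each has an endpoint that is not large. Either $\alpha_n$ is not large, or neither $\alpha_{n-1}$ nor $\alpha_{n-1}+\alpha_n$ is. In both cases $\operatorname{tr}\alpha_n$ is bounded. Then (3.1) bounds $\operatorname{tr}(\alpha_{n-1}+\alpha_n)$. □

Choose $n_0$ so that $\alpha_n$ is loxodromic for $n\ge n_0$. If both ends are degenerate, arrange also that they share none of these pivots.

3.3. *Surfaces.* For $n\ge n_0$, let $\tau_n$ be the ideal triangulation of $S$ with slopes $\alpha_{n-1}$, $\alpha_n$ and $\alpha_{n-1}+\alpha_n$. Each triangle of its lift to $\widetilde S$ spans an ideal triangle in $\mathbf H^3$, which we call a *triangle of level $n$*. These project to a surface $S_n$ in $N$, not necessarily embedded. All their edges have bounded brackets, by Lemmas 3.1 and 3.2. Hence:

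**(T1)** The part of a triangle outside its three horoballs has bounded diameter.

**(T2)** There is a constant $D$ such that a triangle reaches depth $D$ in $H(v)$ only if $v$ is one of its vertices.

Increase $D$ if necessary. Beyond depth $D$ in the main cusp, $S_n$ is then a vertical wall over a closed polygon $P_n$ which winds once around the cylinder $\mathbf C/\varepsilon\mathbf Z$. This polygon has six sides, of bounded length by (2.1).

LEMMA 3.3. *The surfaces $S_n$ leave every compact subset of $N$, and the polygons $P_n$ exit the end of the cylinder belonging to $e$.*

*Proof.* The vertices of the polygons carry disjoint horoballs with diameters bounded below, and each slope occurs in only finitely many $\tau_n$. So the $P_n$ leave every compact set. By (T1), so do the $S_n$.

Let $A_n$ represent $\alpha_n$ as in Lemma 3.1. The set $\{x:d(x,A_nx)\le C\}$ is convex. For suitable $C$ it contains both the axis of $A_n$ and a point of $\partial H$ over $P_n$. It has depth at most $C/2$ in every $H(v)$, since $H(v)$ and $A_nH(v)$ are disjoint. The $A_n$ are pairwise nonconjugate, so by discreteness the images of these sets leave every compact subset of $N$. The closed geodesics exit $e$ by (E3), and therefore the polygons do too. □

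## 4. Fans and their degree

4.1. *Fans.* Fix $n\ge n_0$ and write $w=w_n$. The lifts of the arc $\alpha_n$ cut $\widetilde S$ into strips. The stabilizer of a strip is generated by an element $A$ representing $\alpha_n$. Label the vertices on its two sides $p_j=A^jp_0$ and $q_j=A^jq_0$, so that $p_jq_{j+k}$ has slope $\alpha_{n-1}+k\alpha_n$. The *fan* of the strip is the chain of straight ideal tetrahedra
$$T=\pm\sum_{j\in\mathbf Z}\ \sum_{k=1}^{w}\ [\,p_j,\,p_{j+1},\,q_{j+k},\,q_{j+k+1}\,].$$
We say that it has level $n$.

The boundary telescopes. With the right sign, $\partial T$ is the strip as triangulated by $\tau_{n+1}$, minus the strip as triangulated by $\tau_n$, both oriented like $S$. Consequently *each triangle of level $n>n_0$ occurs in the boundaries of exactly two fans, with opposite signs.*

Fans of finitely many levels contain finitely many orbits of tetrahedra, all with parabolic vertices, so they form a locally finite family. If $c$ is a sum of such fans, let $\chi_c(x)$ be the signed number of its tetrahedra containing a generic point $x$. This extends to a locally constant function off the triangles of $\partial c$. Its change along a generic path is, up to a fixed sign, the intersection number with $\partial c$.

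A fan accumulates on the sphere only at its vertices and at the fixed points of $A$. This gives:

**(F)** $\chi_T$ vanishes on any ray that misses $\partial T$ and ends neither at a vertex of $T$ nor at a fixed point of $A$.

4.2. *Degree.* Let $W=W(e)$ be the component of $N\setminus S_{n_0}$ containing a neighborhood of $e$.

LEMMA 4.1. *Let $Q\subset W$ be compact. For all large $n_1$, the surface $S_{n_1}$ misses $Q$, and the sum $c$ of all fans with levels $n_0\le n<n_1$ has $\chi_c=\pm1$ over $Q$.*

*Proof.* The function $\chi_c$ descends to $N$, where it is locally constant off $S_{n_0}\cup S_{n_1}$. Enlarge $Q$ to be connected and to contain a point $x$, deeper than $D$ in the main cusp, which lies beyond $P_{n_0}$ in the direction of $e$. By Lemma 3.3, for large $n_1$ the surface $S_{n_1}$ misses $Q$ and $P_{n_1}$ lies beyond $x$.

Move $x$ horizontally toward the opposite end of the cylinder. Its path misses $S_{n_1}$ and has intersection number $\pm1$ with $S_{n_0}$. It eventually leaves the finitely many tetrahedra of $c$ in $N$. Thus $\chi_c(x)=\pm1$. □

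## 5. The pivot estimate

Let $T$ be a fan, with $A$ and $w$ as above. Choose coordinates in which
$$A(z)=e^\lambda z,\qquad p_j=e^{\lambda j},\qquad q_j=e^{\lambda(\sigma+j)},$$
where $\operatorname{Re}\lambda>0$ and $|\operatorname{Im}\lambda|\le\pi$. By Lemma 3.2, $|\lambda|$ is bounded, and so $|\sinh(\lambda/2)|\asymp|\lambda|$. Put
$$\omega=2\pi i/\lambda,\qquad \|s\|=\operatorname{dist}(s,\omega\mathbf Z).$$
Then $\operatorname{Im}\omega>0$. Choose $\sigma$, which is defined modulo $\omega$, so that $|\sigma|=\|\sigma\|$.

We have $\langle p_0,p_1\rangle=\langle q_0,q_1\rangle$, since both edges have slope $\alpha_n$. By (2.1) and $A$-invariance, the horoball at each vertex $u$ of $T$ therefore has diameter $h|u|$, where
$$h=2|\sinh(\lambda/2)|/\langle p_0,p_1\rangle\asymp|\lambda|.\tag{5.1}$$
For vertices $u=e^{\lambda s}$ and $v=e^{\lambda s'}$, it follows that $\langle u,v\rangle\asymp|\sinh(\lambda(s-s')/2)|/|\lambda|$. If $\delta=\operatorname{dist}(\zeta,\pi i\mathbf Z)$, then $2\delta/\pi\le|\sinh\zeta|\le\sinh\delta$. Hence
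$$C^{-1}\|s-s'\|\ \le\ \langle u,v\rangle\ \le\ C\|s-s'\|\,e^{C\|s-s'\|}.\tag{5.2}$$

LEMMA 5.1. *We have $\operatorname{Im}\omega\ge1/C$, and $\omega$ is within $C$ of $w$ or of $-w$. In particular $|\lambda|\asymp1/w$.*

*Proof.* For integers $k\ne0$ we have $\langle p_0,p_k\rangle\ge1$, so $\|k\|$ is bounded below by (5.2). So is $|\omega|$. The lattice $\mathbf Z+\omega\mathbf Z$ thus has no short nonzero vector, and its covolume $\operatorname{Im}\omega$ is bounded below.

The edges $p_0q_0$ and $p_0q_w$ have bounded brackets. Hence $|\sigma|\le C$ and
$$|\sigma+w-\mu\omega|\le C\tag{5.3}$$
for some integer $\mu$. Taking imaginary parts shows that $\mu$ is bounded. If $|\lambda|$ exceeds a fixed positive threshold, then $\omega$ and $w$ are bounded and we are done. Finitely many levels can also be absorbed into $C$. It remains to prove that $|\mu|=1$ when $|\lambda|$ is small and the closed geodesic of $A$ lies in $W$.

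By (2.3) and the choice of $\varepsilon$, the axis of $A$ is then far from every horoball. By (T1) it meets no triangle. Its endpoints are not parabolic fixed points. Nor are they fixed by the stabilizer of another fan $T'$, since that stabilizer does not commute with $A$. So (F) gives $\chi_{T'}=0$ on the axis for every $T'\ne T$, and Lemma 4.1 gives $\chi_T=\pm1$ there.

We now compute this number another way. With its ideal vertices filled in, $\partial T$ is an abstract cylinder made of two strips. Project it away from the axis, along perpendicular rays, to $\mathbf C^*$. This induces a map of tori
$$\partial T/\langle A\rangle\longrightarrow\mathbf C^*/\langle A\rangle=\mathbf C/(\lambda\mathbf Z+2\pi i\mathbf Z).$$
Its degree is the intersection number of $\partial T$ with a generic perpendicular ray. By (F), this is $\pm\chi_T$ on the axis.

The first torus has a homology basis consisting of the edge $p_0p_1$ and the loop $p_0\,q_0\,q_1\cdots q_w\,p_0$. By (5.2), the endpoints of each edge have ratio close to $1$. The logarithm therefore changes along each projected edge by the principal value. The changes along the two basis loops are $\lambda$ and
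$$\lambda\sigma+w\lambda-\lambda(\sigma+w-\mu\omega)=2\pi i\mu .$$
The degree is thus $\pm\mu$, and $|\mu|=1$. □

## 6. Comparing horoballs

From now on $\rho_1$ and $\rho_2$ have the same end invariants, and subscripts distinguish their geometric objects. For each degenerate end choose one $n_0$ that serves both groups. The vertices, triangles and fans are then combinatorially the same for both.

PROPOSITION 6.1. *For every $R$ there is an $R'$ such that $\langle u,v\rangle_1\le R$ implies $\langle u,v\rangle_2\le R'$. The same holds with the groups exchanged.*

*Proof.* Suppose first that $u,v$ are vertices of one fan. Let $k$ be the difference of their indices. By (5.2) and $|\sigma_1|\le C$, there is an integer $j$ with $|k-j\omega_1|$ bounded. Since $\operatorname{Im}\omega_1\ge1/C$, the integer $j$ is bounded. Lemma 5.1 gives $\omega_2=\pm\omega_1+O(1)$, so $|k\mp j\omega_2|$ is bounded. Now (5.2) and $|\sigma_2|\le C$ bound $\langle u,v\rangle_2$.

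In general, work in the geometry of $\rho_1$. Let $I$ be the segment of the geodesic $uv$ from the point $x$ at depth $D+1$ in $H(u)$ to the point $y$ at depth $D+1$ in $H(v)$. These segments lie in $CH_1$, have bounded length, and reach bounded depth in all cusps. Only finitely many orbits of them meet a given compact subset of $N_1$. By (E2), all but finitely many orbits project into $W(e)$ for some degenerate end $e$. We absorb the exceptions into $R'$.

Perturb $I$ slightly so that its endpoints miss all triangles, and apply Lemma 4.1 to its projection. Form a graph whose nodes are the fans of levels $n_0\le n<n_1$. Join two fans whenever they share a boundary triangle that meets $I$.

Let $c$ be the sum of the fans in one component of this graph. No triangle of level $n_0$ or $n_1$ meets $I$. Any other triangle meeting $I$ belongs to two adjacent fans with opposite signs. Hence $\partial c$ misses $I$, and $\chi_c(x)=\chi_c(y)$. The sum of these values over all components is $\pm1$, so for some component
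$$\chi_c(x)=\chi_c(y)\ne0 .$$
That component contains fans $T$ and $T'$ with $\chi_T(x)\ne0$ and $\chi_{T'}(y)\ne0$. Applying (T2) and (F) to the ray from $x$ to $u$, we see that $u$ is a vertex of $T$. Likewise $v$ is a vertex of $T'$.

By (T1), all three horoballs of a triangle meeting $I$ are near $x$. There are boundedly many such horoballs, and hence boundedly many such triangles. We obtain fans
$$T=T_0,\,T_1,\dots,T_k=T',\qquad k\text{ bounded},$$
where $T_{j-1}$ and $T_j$ share a triangle $\Delta_j$ meeting $I$. All $\rho_1$-brackets among $u$, $v$ and the vertices of the $\Delta_j$ are bounded. By the first paragraph, any two of these vertices that lie in a common fan have bounded $\rho_2$-bracket.

If $k=0$ we are done. Otherwise choose an edge $a_jb_j$ of $\Delta_j$ and put $o_j=m_2(a_j,b_j)$. Lemma 2.1 shows that $o_j$ is near $o_{j+1}$, that $H_2(u)$ is near $o_1$, and that $H_2(v)$ is near $o_k$. Thus $\langle u,v\rangle_2$ is bounded. □

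## 7. Proof of the main theorem

7.1. *Thin parts.* By (2.3) and Lemma 5.1, there is a constant $b$ such that, in both groups, the generator $A$ of any fan moves points within $\log w-b$ of its axis by at most $\varepsilon$. Whenever $\log w-b\ge1$, take the closed tube of this radius about the axis. These tubes exit the degenerate ends, as in the proof of Lemma 3.3. After omitting finitely many levels, we may assume that they lie in $CH_i$.

The *thin parts* are these tubes, the horoballs $H_i(v)$, and the horoballs on which a conjugate of a rational end invariant moves points by at most $\varepsilon$. They are pairwise disjoint.

Thin parts come in pairs $U_1,U_2$ with a common stabilizer $\langle g\rangle\subset\pi$, and paired tubes have equal radii. A point is near $U_i$ if and only if $\rho_i(g)$ moves it a bounded distance. For tubes this follows from (2.3) and $|\lambda|\asymp1/w$.

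Let $X_i$ be the complement of the interiors of the thin parts. Let $E_i$ be the set of points at distance greater than $2$ from $CH_i$, and put $Y_i=X_i\setminus E_i$.

LEMMA 7.1. *Every point of $Y_i$ is near two distinct horoballs $H_i(u)$, $H_i(v)$.*

*Proof.* We may ignore a set with compact quotient. By (E2) and Lemma 4.1, we may therefore assume that the point $x$ is within distance $1$ of a tetrahedron of some fan.

The union of the axis of that fan and the perpendicular rays to its vertices is uniformly quasiconvex, so $x$ is near this union. By (5.1), each ray enters its horoball at distance $\log(2/h)=\log w+O(1)$ from the axis. As $x$ is outside the horoballs and outside the tube (if there is one), its distance from the axis is $\log w+O(1)$.

The cylinder of radius $\log w$ about the axis has quotient by $A$ of diameter at most
$$\cosh(\log w)\,|\lambda|\,(1+\operatorname{Im}\omega)\le C.$$
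It contains a point near $H(p_0)$. By (2.3), that point is also near $H(p_1)$. So $x$ is near $H(p_j)$ and $H(p_{j+1})$ for some $j$. □

7.2. *Building a quasi-isometry.* A *correspondence* between $Z_1,Z_2\subset\mathbf H^3$ is a set of pairs $(x_1,x_2)\in\mathbf H^3\times\mathbf H^3$, invariant under $(\rho_1,\rho_2)$, with two properties:

**(a)** The set of $i$th coordinates is at finite Hausdorff distance from $Z_i$.

**(b)** For pairs $(x_1,x_2)$ and $(y_1,y_2)$, a bound on either of $d(x_1,y_1)$, $d(x_2,y_2)$ implies a bound on the other.

We may *thicken* a correspondence by adding all pairs within a fixed distance of it. We construct one between $\mathbf H^3$ and $\mathbf H^3$ in three steps.

*The thick part of the core.* Take the pairs $(m_1(u,v),m_2(u,v))$ with $u\ne v$ and $\min_i\langle u,v\rangle_i\le R_0$. Both brackets are bounded, by Proposition 6.1, and $m_i(u,v)\in Y_i$. For large $R_0$, Lemmas 7.1 and 2.1 give (a) for $Y_1,Y_2$.

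Suppose $m_1(u,v)$ is near $m_1(u',v')$. Then all $\rho_1$-brackets among the four vertices are bounded, and hence so are all $\rho_2$-brackets. By Lemma 2.1, $m_2(u,v)$ is near $m_2(u',v')$. The argument is symmetric, so (b) holds.

*The exterior of the core.* This step is empty if both ends are degenerate. Otherwise, equality of the end invariants gives an equivariant conformal map $\psi:\Omega_1\to\Omega_2$. (In the rational case we use that a thrice-punctured sphere has no moduli.) By (E4), the map $\Psi(z_r)=\psi(z)_r$ distorts lengths by a bounded factor on $r\ge1$.

Add the pairs $(x,\Psi x)$ for which $x\in E_1$ and either $x\in X_1$ or $\Psi x\in X_2$. A parabolic moves $x$ very little exactly when it moves $\Psi x$ very little. Since the tubes miss $E_i$, this gives (a) for $X_1,X_2$.

To check (b), suppose that $(x_1,x_2)$ is a new pair and $d(x_1,y_1)\le R$. If the segment $x_1y_1$ lies in $E_1$, use the bound on $\Psi$. If not, $x_1$ is near both $\partial E_1$ and $X_1$. Such points form a bounded set modulo $\Gamma_1$, because $\partial E_1/\Gamma_1$ is a surface of finite type whose punctures go out the cusps. We may thus translate $x_1,y_1$ into a fixed bounded set. The partners of points in that set are bounded, by (b) for the old pairs and by continuity of $\Psi$ for the new ones. The converse is symmetric.

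*The thin parts.* Let $U_1,U_2$ be paired, with stabilizer $\langle g\rangle$, and let $(x_1,x_2)$ be a pair with $x_1$ near $\partial U_1$. By invariance and (b), $\rho_2(g)$ moves $x_2$ a bounded distance. So $x_2$ is near both $U_2$ and $X_2$, and hence near $\partial U_2$. After one uniform thickening, every point of $\partial U_1$ has a partner on $\partial U_2$, and conversely.

For each such pair $(\xi_1,\xi_2)$ and each possible depth $s$, add the pair of points at depth $s$ on the inward normals at $\xi_1$ and $\xi_2$. Since paired tubes have equal radii, (a) now holds for $\mathbf H^3,\mathbf H^3$.

For (b) we use the following fact, in which $\delta$ is distance in the flat metric of $\partial U_i$:

**(∗)** The points at depth $s$ below $\xi,\eta\in\partial U_i$ are near each other if and only if $e^{-s}\delta(\xi,\eta)$ is bounded.

This is immediate for horoballs. For a tube of radius $r\ge1$ it follows from (2.2), because $\delta\asymp e^r(|\ell|+|\theta|)$ with $|\theta|\le\pi$.

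Suppose $d(x_1,y_1)\le R$. If $x_1$ is near $X_1$, then both pairs are near old pairs and (b) follows. Otherwise both are new pairs in the same thin part, at depths $s$ and $s+O(1)$, lying below pairs $(\xi_1,\xi_2)$ and $(\eta_1,\eta_2)$. By (∗), $\delta(\xi_1,\eta_1)\le Ce^s$.

Divide a shortest path on $\partial U_1$ from $\xi_1$ to $\eta_1$ into at most $Ce^s+1$ steps of length at most $1$. Choose partners on $\partial U_2$ for the division points. Consecutive partners are at bounded flat distance, by (b) for the old pairs and (∗) at depth $0$. Hence $\delta(\xi_2,\eta_2)\le C'e^s$, and (∗) bounds $d(x_2,y_2)$. The converse is again symmetric.

7.3. *Proof of Theorem* A. Thicken the correspondence so that every point has a partner, and let $F(x)$ be a partner of $x$. Subdividing geodesics into unit steps and applying (b) in both directions shows that $F$ is a quasi-isometry of $\mathbf H^3$. It is equivariant up to bounded error. By (E5), it extends to a quasiconformal or anti-quasiconformal map $\phi$ conjugating $\rho_1$ to $\rho_2$.

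Suppose $\Omega_1\ne\emptyset$, and let $z\in\Omega_1$. Some neighborhood of $z$ in $\overline{\mathbf H}{}^3$ is disjoint from its translates, so $z_r\in X_1$ for large $r$. Then $z_r$ is paired with $\psi(z)_r$, and $\phi(z)=\psi(z)$. Thus $\phi$ is conformal on $\Omega_1$, and it is Möbius by Sullivan's theorem.

Suppose $\Omega_1=\emptyset$. Then Sullivan's theorem shows that $\phi$ or $\bar\phi$ is Möbius. In the second case there is an orientation-reversing isometry $N_1\to N_2$ respecting markings. It exchanges the ends, by (E1), so $\nu_-=\nu_+$. This contradicts (E3). Hence $\phi$ is Möbius, and $\rho_1$ and $\rho_2$ are conjugate in $\mathrm{PSL}_2(\mathbf C)$. □
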